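\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\un}{un}
\newcommand{\St}{\mathsf{St}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GC}{\mathbf{G}}
\newcommand{\TC}{\mathbf{T}}
\newcommand{\MC}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
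\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}

\title[Multiplicities in the conjugacy action and the Steinberg square]
{Sharp multiplicity bounds for the conjugacy action and the Steinberg square of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heide, Saxl, Tiep and Zalesski showed that, with one family of exceptions, every irreducible character $\chi$ of a simple group $G$ of Lie type occurs in the conjugation character $\pi_G$ and in the Steinberg square $\St^2$. We show that, with the same exceptions, the multiplicities are at least $(0.4867\ldots-o(1))\chi(1)$ and $(0.5601\ldots-o(1))\chi(1)\St(1)^2/|G|$ as $|G|\to\infty$. Both constants are explicit infinite products and are best possible. The first bound holds for all non-abelian simple groups. For groups of Lie type we also give an asymptotic formula for both multiplicities which is uniform in the rank, the field and the character.
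\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-abelian finite simple group. This paper is about two characters of $G$: the permutation character $\pi_G$ of the conjugation action on $G$, and, if $G$ is of Lie type, the square of the Steinberg character $\St$. Call $\chi\in\Irr(G)$ \emph{exceptional} if $G\cong PSU_n(q)$ with $n\ge3$ coprime to $2(q+1)$ and $\chi(1)=(q^n-q)/(q+1)$. Heide, Saxl, Tiep and Zalesski \cite[Theorems 1.1 and 1.2]{HSTZ} proved for groups of Lie type that $[\pi_G,\chi]$ and $[\St^2,\chi]$ are non-zero precisely when $\chi$ is not exceptional. The character $\pi_G$ of an alternating or sporadic group had been treated in \cite{HZ}.

The size of these multiplicities is left open in \cite{HSTZ}. It is natural to compare each of the two characters with the multiple of the regular character of the same degree, so we put
$$\rho(\chi)=\frac{[\pi_G,\chi]}{\chi(1)},\qquad
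\sigma(\chi)=\frac{[\St^2,\chi]}{\chi(1)}\cdot\frac{|G|}{\St(1)^2}.$$

For symmetric groups, Adin and Frumkin \cite{AF} showed that $\rho(\chi)$ is typically close to $1$. Roichman \cite{R2} found its asymptotics when no row or column of the partition contains almost all the boxes. For groups of Lie type, multiplicities in $\St^2$ have been studied for Weil characters \cite{HiZ}, unipotent characters of $GL_n(q)$ \cite{Le} and Deligne--Lusztig characters \cite{Na}. A tensor square theorem for $GL_n(q)$ appears in \cite{MS}. The bounds of Larsen and Tiep \cite{LT1} quickly show that $\rho(\chi)$ and $\sigma(\chi)$ are close to $1$ when $\chi(1)>q^{Lr}$, where $r$ is the rank and $L$ is a large constant. We know of no earlier bound away from zero that covers all non-exceptional characters. We prove such bounds, with the optimal constants
$$\kappa_1=\frac23\prod_{i\ge1}\frac{(-8)^i+1}{(-8)^i-2}=0.4867\ldots,\qquad
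\kappa_2=\prod_{i\ge1}(1-3^{-i})=0.5601\ldots.$$

\begin{thm}\label{main1}
Let $\kappa<\kappa_1$. For all but finitely many non-abelian finite simple groups $G$, every non-exceptional $\chi\in\Irr(G)$ satisfies
$$[\pi_G,\chi]>\kappa\,\chi(1).$$
The constant is best possible: $\rho(\chi)\to\kappa_1$ for the Weil character of degree $(2^n-2)/3$ of $PSU_n(2)$, as $n\to\infty$ with $n\equiv3\pmod 6$.
\end{thm}

\begin{thm}\label{main2}
For all but finitely many simple groups $G$ of Lie type, every non-exceptional $\chi\in\Irr(G)$ satisfies
$$[\St^2,\chi]>\kappa_2\,\frac{\chi(1)\St(1)^2}{|G|}.$$
The constant is best possible: $\sigma(\chi)\to\kappa_2$ for the Weil character of degree $(3^n-1)/2$ of $PSL_n(3)$, as $n\to\infty$ with $n$ odd.
\end{thm}

There is also a two-sided estimate. Put $\mm(\chi)=1$, except for the following unipotent Weil characters:
$$\mm(\chi)=\begin{cases}
(n+d-2)/d,& G=PSL_n(q),\ \chi(1)=\frac{q^n-q}{q-1},\ d=(n,q-1),\\[2pt]
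(d-1)/d,& G=PSU_n(q),\ n\text{ odd},\ \chi(1)=\frac{q^n-q}{q+1},\ d=(n,q+1).
\end{cases}$$
Thus the exceptional characters are exactly those with $\mm(\chi)=0$.

\begin{thm}\label{main3}
There are absolute constants $C,\delta>0$ such that, for every simple group $G$ of Lie type of rank $r$ and every non-trivial $\chi\in\Irr(G)$,
$$|\rho(\chi)-\mm(\chi)|+|\sigma(\chi)-\mm(\chi)|\le C\,\mm(\chi)\,\chi(1)^{-\delta/r}.$$
\end{thm}

The relative error tends to $0$ as $q\to\infty$, uniformly in $r$ and $\chi$. For fixed $q$ it stays away from $0$ only if $\chi(1)=q^{O(r)}$. For such characters the limiting values are computed in Section 3.

By Solomon's formula \cite{So}, $[\pi_G,\chi]$ is a row sum of the character table. Applying \cite{HSTZ,HZ} to the finitely many groups omitted above, we obtain a statement about every simple group.

\begin{cor}
There are absolute constants $c,C>0$ with the following properties. In a non-abelian finite simple group, the row of a non-exceptional character $\chi$ has sum at least $c\chi(1)$. In a simple group of Lie type, $\rho(\chi)$ and $\sigma(\chi)$ lie between $c\,\mm(\chi)$ and $C\,\mm(\chi)$ for every $\chi\neq1_G$.
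\end{cor}

\begin{remar}
We do not compute $c$, $C$ or $\delta$, and we do not determine the finite sets of groups omitted in Theorems \ref{main1} and \ref{main2}.
\end{remar}

Section 2 collects the basic formulae and computes $\sigma$ for Weil characters. Section 3 treats classical groups of large rank, where we express $\rho$ and $\sigma$ through generating functions for classes of small support. Section 4 treats groups of bounded rank, by means of an inequality for fake degrees. Alternating groups are considered in Section 5, and the theorems are deduced in Section 6.

\medskip
\noindent{\bf Notation.} A simple group of Lie type is written $G=\GC^F/Z(\GC^F)$. Here $\GC$ is simple and simply connected, of rank $r$ in characteristic $p$, with Weyl group $W$, and $q$ is the absolute value of the eigenvalues of $F$ on the character lattice. We write $GL^\ep_n$ for $GL_n$ if $\ep=1$ and for $GU_n$ if $\ep=-1$. For a character $\chi$ we put $\vp_\chi=\chi/\chi(1)$, and $\chi^H$ is the fixed space of a subgroup $H$ in a module affording $\chi$. A sum over $g^G$ runs over conjugacy classes. Products over $i$ run over $i\ge1$ unless another range is shown. The notation $a\ll b$ means $a=O(b)$.

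\section{Preliminaries}

Put $\wt(g)=|g^G|\,\St(g)^2/\St(1)^2$. From the definitions,
\begin{equation}\label{basic}
\rho(\chi)=\sum_{g^G}\vp_\chi(g)=\sum_{g^G}\frac{\dim\chi^{C_G(g)}}{\chi(1)},\qquad
\sigma(\chi)=\sum_{g^G}\wt(g)\vp_\chi(g).
\end{equation}
As in \cite{HSTZ}, we use the formula \cite[7.15.2]{DL}, in which $T_w\le\GC^F$ is a maximal torus of type $w$:
\begin{equation}\label{tori}
[\St^2,\chi]=\frac1{|W|}\sum_{w\in W}\dim\chi^{T_w}.
\end{equation}

We recall the Weil characters; see \cite{Ge,TZ}. For a linear map $h$ of a space $V$ write $\rk h=\dim(h-1)V$. Let $I=GL^\ep_n(q)$ and $S=SL^\ep_n(q)$, and put $d=(n,q-\ep)$. Then
$$\om(h)=q^n(\ep q)^{-\rk h}$$
is a character of $I$. Let $\om_\mu$ be the part of $\om$ lying over $\mu\in\Irr(Z(I))$. For $n\ge3$ the Weil characters of $S$ are the $\chi_\mu=\om_\mu|_S$, except that $\chi_1=\om_1|_S-2\cdot1_S$ if $\ep=1$. The unipotent one is $\chi_1$. If $\chi_\mu$ is trivial on $Z(S)$, then exactly $d$ characters $\nu\in\Irr(I/S)$ lie over $\mu$.

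If $h$ is an isometry of a symplectic or orthogonal space $V$, then $B_h(v,v')=\langle(h-1)v,v'\rangle$ is a non-degenerate bilinear form on $V/\Ker(h-1)$. For $q$ odd let $\eta(h)=\pm1$ be the quadratic character of $\det B_h$. In the symplectic case with $q$ odd we put $\ep=(-1)^{(q-1)/2}$ and $d=2$. By \cite[Theorem 1A]{Th}, the two reducible Weil characters of $Sp_n(q)$ are
\begin{equation}\label{thomas}
\om(h)=q^{n/2}\,\eta(h)\,(\gamma q^{-1/2})^{\rk h},\qquad\gamma^2=\ep.
\end{equation}
Each is the sum of two irreducible Weil characters, of degrees $(q^{n/2}\pm1)/2$. The one which is trivial on the centre is $h\mapsto(\om(h)+\om(-h))/2$.

The next computation is close to those in \cite{HiZ} and \cite[\S3.5]{HSTZ}.

\begin{lem}\label{weilst}
Let $\chi$ be a Weil character of a simple group $PSL_n^\ep(q)$ with $n\ge3$, or $PSp_n(q)$ with $n\ge4$ and $q$ odd. Then $[\St^2,\chi]$ equals $d\,\mm(\chi)$ or $1$, respectively. Hence, respectively,
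\begin{equation}\label{weilsigma}
\sigma(\chi)=\frac{\mm(\chi)\,q^n}{(q-\ep)\chi(1)}\prod_{i=1}^n\bigl(1-(\ep q)^{-i}\bigr)
\quad\text{or}\quad
\sigma(\chi)=\frac{q^{n/2}}{2\chi(1)}\prod_{i=1}^{n/2}(1-q^{-2i}).
\end{equation}
In particular $\sigma(\chi)=\mm(\chi)(1+O(1/q))$, and $\sigma(\chi)>\kappa_2$ unless $\chi$ is exceptional.
\end{lem}

\begin{proof}
Let $w\in\SSS_n$ have cycle lengths $k_1,k_2,\dots$. The corresponding torus $T$ of $I=GL_n^\ep(q)$ is a product of cyclic groups $T_i$ of order $q^{k_i}-\ep^{k_i}$, each of which maps onto $I/S$. The formula for $\om$ shows that $\om|_T$ is the outer product of the characters $\mathrm{reg}_{T_i}+\ep^{k_i}1_{T_i}$. The characters of $T$ trivial on $T\cap S$ are the restrictions of the $\nu\in\Irr(I/S)$. Such a character occurs in $\om|_T$ once if $\nu\ne1$, and $\prod(1+\ep^{k_i})$ times if $\nu=1$.

The mean of the last product over $\SSS_n$ is the coefficient of $u^n$ in $(1-u)^{-1}(1-\ep u)^{-1}$. It is $n+1$ if $\ep=1$. If $\ep=-1$, it is $1$ for even $n$ and $0$ for odd $n$. Summing over the $d$ characters $\nu$ above $\mu$ and using \eqref{tori} gives the first claim.

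A maximal torus $T$ of $Sp_n(q)$ is a product of cyclic groups $T_i$ of order $q^{k_i}\mp1$. Here $\om|_T$ is the outer product of the characters $\mathrm{reg}_{T_i}\pm\lam_i$, where $\lam_i$ has order $2$; see \cite{Ge,HiZ}. So $\dim\om^T=1$, and $[\St^2,\chi]=1$.

The order formulae now give \eqref{weilsigma}. In the linear case $\sigma(\chi)>\mm(\chi)\prod(1-q^{-i})$. This is at least $\kappa_2$ if $q\ge3$. If $q=2$, then $\mm(\chi)=n-1\ge2$ and the bound exceeds $0.57$. In the non-exceptional unitary case $\mm(\chi)\ge2/3$, the product is at least $1$, and $(q+1)\chi(1)\le q^n+q\le\frac98q^n$. So $\sigma(\chi)\ge16/27$. In the symplectic case $\sigma(\chi)\ge\frac9{10}\cdot\frac78$.
\end{proof}

\section{Classical groups of large rank}

In this section $S$ is $SL_n^\ep(q)$, $Sp_n(q)$ or $\Omega^\pm_n(q)$, and $G=S/Z(S)$. The natural module is $V=\FF^n$, where $\FF=\FF_{q^2}$ in the unitary case and $\FF=\FF_q$ otherwise. An orthogonal space in characteristic $2$ has even dimension. Let $I$ be $GL(V)$ in the linear case and the full isometry group otherwise. We refer to the linear and unitary cases as type $A$. Put $\theta=1$ in type $A$ and $\theta=1/2$ in the other cases.

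The \emph{support} $\supp g$ is the codimension of the largest eigenspace of $g$ over $\overline\FF$. It is also defined for $g\in G$. We assume that $n$ is large. All estimates, including those involving $o(n)$, are uniform in $q$.

\subsection{Generating functions}

For $s\le n/3$ let $\cC_s$ be the set of classes of elements $h\in I$ with $\rk h=s$. This set does not depend on $n$, so it is defined for all $s$. In type $A$ this follows from the Jordan form. In the other cases, by Wall \cite[\S1]{Wa}, the map $h\mapsto B_h$ identifies $\cC_s$ with the set of congruence classes of non-degenerate bilinear forms on $\FF_q^s$.

In type $A$, a \emph{twist} is a character $\nu$ of $I/S$, and $|\nu|$ is its order. In the other cases a twist is $1$ or, for $q$ odd, $\eta$, and we put $|\eta|=2$. For orthogonal groups, $\Irr(I/S)$ is generated by $h\mapsto(-1)^{\rk h}$ and, for $q$ odd, by $\eta$; this is Wall's description of the spinor norm. Put
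$$A(x)=\prod_i\frac{1-\ep x^i}{1-qx^i}\ \text{ in type }A,\qquad
A(x)=\prod_i\frac{(1+x^i)^{(2,q-1)}}{1-qx^{2i}}\ \text{ otherwise}.$$

We call a monic polynomial over $\FF$ with non-zero constant term \emph{self-dual} if its multiset of roots is stable under $\lam\mapsto\lam^{-q}$ in the unitary case, or under $\lam\mapsto\lam^{-1}$ in the symplectic and orthogonal cases. In the linear case there is no further condition. There are $O(q^{\theta k})$ self-dual polynomials of degree $k$.

\begin{lem}\label{gf}
For every twist $\nu$,
\begin{equation}\label{gf1}
\sum_{s\ge0}\ \sum_{h\in\cC_s}\nu(h)x^s=A(x^{|\nu|}).
\end{equation}
Moreover, summing over the classes of $GL_n^\ep(q)$, respectively of $Sp_{2k}(q)$ with $q$ odd,
\begin{align}
\sum_{n\ge0}(\ep u)^n\sum_{h^I}\nu(h)\om(h)&=A(u^{|\nu|})\prod_i\frac{1-u^i}{1-\ep qu^i},\label{gf2}\\
\sum_{k\ge0}u^k\sum_{h^I}\om(h)&=A(\ep u)\prod_i\frac{1-u^{2i}}{1-qu^{2i-1}}.\label{gf3}
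\end{align}
\end{lem}

\begin{proof}
Let $\Phi(x,y)$ be the sum of $\nu(h)x^{\rk h}y^{n-\rk h}$ over all $n\ge0$ and all classes of $I$.

1) In type $A$, classes correspond to sequences $(f_1,f_2,\dots)$ of self-dual polynomials, where $f_i$ records the eigenvalues of the Jordan blocks of size $i$. For $k\ge1$, each of the $q-\ep$ possible products of roots belongs to exactly $q^{k-1}$ self-dual polynomials of degree $k$. So $f_i$ contributes to $\Phi(x,x)$ the factor $(1-\ep x^i)/(1-qx^i)$ if $\nu^i=1$, and the factor $1$ otherwise. A unipotent block of size $i$ has weight $x^{i-1}y$, whence
$$\Phi(x,y)=A(x^{|\nu|})\prod_i\frac{1-x^i}{1-x^{i-1}y}.$$
Deleting the factor $(1-y)^{-1}$ of the trivial summands and setting $y=1$ gives \eqref{gf1}. Setting $x=u$ and $y=\ep qu$ gives \eqref{gf2}.

2) In the other cases, \eqref{gf1} for $\nu=1$ is Gow's enumeration of bilinear forms \cite{Go}. For $\nu=\eta$ the left side depends only on the forms $B_h$, so we may assume that $V$ is symplectic. We use the classification of classes in \cite{Wa}. As $\eta$ is multiplicative on orthogonal sums, $\Phi$ is a product of three factors. Put $v=x^2$.

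Classes without eigenvalues $\pm1$ correspond to sequences $(f_i)$ of monic polynomials with $f_i(\pm2)\ne0$. Here the roots of $f_i$ are the numbers $\lam+\lam^{-1}$ for the pairs of blocks of size $i$. Then $n=2\sum i\deg f_i$, and $\eta(h)$ is the quadratic character of $\det(h-1)=\prod f_i(2)^i$. So $f_i$ contributes $(1-v^i)^2/(1-qv^i)$ for even $i$, and $1-v^i$ for odd $i$.

A unipotent element is an orthogonal sum of single blocks of even size and pairs of blocks of odd size. Its class is given by the Jordan type together with a sign for each even size that occurs. Multiplying the form on one even block by a non-square changes that sign. The negatives of unipotent elements have $\eta=1$, so they contribute
$$\prod_i\frac{1+v^i}{(1-v^i)(1-v^{2i-1})}=\prod_i\frac{(1+v^i)^2}{1-v^i}.$$

For unipotent elements, changing one sign changes $\eta$, because $\rk$ is odd on an even block. So only the classes without even blocks contribute. A pair of blocks of size $2i-1$ lies in $SL_{2i-1}(q)$, where $\om$ is the permutation character on vectors. Thus $\om=q$ on it, and $\eta=1$ by \eqref{thomas}. Multiplying the three factors gives
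$$\Phi(x,y)=A(x^2)\prod_i\frac{1-x^{4i}}{1-x^{4i-4}y^2}.$$
Now \eqref{gf1} follows as before, and \eqref{gf3} follows on setting $x^2=\ep u$ and $y^2=qu$.
\end{proof}

For a finite reductive group $H$, possibly disconnected, put $\un(H)=|H^\circ|_p^2/|H|$. Since $H^\circ$ has $|H^\circ|_p^2$ unipotent elements, the Jordan decomposition shows that the sum of $\un(C_H(t))$ over the semisimple classes of $H$ is at most $1$. For semisimple $h\in\cC_s$, let $C'(h)$ be the centralizer of $h$ in the isometry group (or general linear group) of $(h-1)V$, and put
$$\wt_\infty(h)=q^{\lfloor\theta s\rfloor}\un(C'(h)).$$
Put $\wt_\infty(h)=0$ for other $h$, and define
$$\Sigma_\nu(x)=\sum_{s\ge0}\ \sum_{h\in\cC_s}\wt_\infty(h)\nu(h)x^s.$$
By \eqref{gf1} and the preceding remark,
\begin{equation}\label{size}
\sum_{h\in\cC_s}(1+\wt_\infty(h))\ll q^{\theta s}.
\end{equation}

A pair $(\nu,x)$, where $\nu$ is a twist, is called \emph{admissible} in the following cases:
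\begin{itemize}
\item in type $A$, if $x=(\ep q)^{-\ell}$ with $\ell\ge2$;
\item otherwise, if $x=\pm q^{-\ell/2}$ with $\ell\ge2$ even, or if $\nu=\eta$ and $x^2=\pm q^{-\ell}$ with $\ell\ge3$ odd.
\end{itemize}

\begin{lem}\label{values}
If $(\nu,x)$ is admissible, then $A(x^{|\nu|})$ and $\Sigma_\nu(x)$ are real, at least $2/3$, and equal to $1+O(1/q)$. In the linear case $A(x^{|\nu|})\ge1$. In the unitary case $A(x^{|\nu|})\ge\frac32\kappa_1$, with equality when $q=2$ and $x^{|\nu|}=-1/8$.
\end{lem}

\begin{proof}
1) Put $y=x^{|\nu|}$. It is clear from the products that $A(y)=1+O(1/q)$, and that $A(y)\ge1$ if $y>0$. Let $y=-q^{-k}$. For $i\ge1$ we have
$$(1+y^{2i})(1+y^{2i+1})\ge1\ge(1-qy^{2i})(1-qy^{2i+1}).$$
Hence $A(y)$ is at least its first factor. In the unitary case $k\ge3$ is odd, and this factor is $(q^k-1)/(q^k+q)$. It is at least $13/15$ unless $(q,k)=(2,3)$, and then $A(y)=\frac32\kappa_1=0.7300\ldots$. In the symplectic and orthogonal cases the first factor is $(1-q^{-k})^{(2,q-1)}/(1-q^{1-2k})\ge2/3$.

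2) Consider $\Sigma_\nu$ in type $A$. For $k\ge1$, the sum of $\nu(t)\un(C(t))$ over the semisimple classes of $GL_k^\ep(q)$ is $[\nu\St,\St]$. This equals $e$, where $e=1$ if $\nu=1$ and $e=0$ otherwise. To obtain $\Sigma_\nu$ we divide $(1-qx)^{-e}$ by the contribution of the eigenvalue $1$. By Euler's identity that contribution is
$$\sum_{k\ge0}\un(GL_k^\ep(q))(qx)^k=\prod_{i\ge0}(1-x(\ep q)^{-i})^{-1}.$$
Therefore $\Sigma_\nu(x)=(1-qx)^{-e}P$, where $P=\prod_{i\ge\ell}(1-(\ep q)^{-i})$.

If $\ep=1$, then $P\ge1-qx/(q-1)$. This gives $\Sigma_1\ge1$, and $\Sigma_\nu\ge5/6$ for $\nu\neq1$, since then $q\ge3$. If $\ep=-1$ and $\ell$ is even, then $\Sigma_\nu\ge P\ge3/4$. If $\ep=-1$ and $\ell$ is odd, then $P\ge1$ and $\Sigma_\nu\ge4/5$.

3) In the symplectic case the same argument gives $\Sigma_1=\Sigma^0$, where
$$\Sigma^0(x)=(1-qx^2)^{-1}\prod_{i\ge0}(1-x^2q^{-2i}).$$
For real $x$ with $|x|\le1/q$ we have $1\le\Sigma^0(x)\le1+1/q$.

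The semisimple classes without eigenvalues $\pm1$ in orthogonal groups of both types correspond to those in symplectic groups, with the same centralizers. The order formulae give
$$\un(O_{2k}^+)+\un(O_{2k}^-)=\un(Sp_{2k})\quad(k\ge1),\qquad 2\un(O_{2k+1})=\un(Sp_{2k})\quad(k\ge0,\ q\text{ odd}).$$
So in the orthogonal case $\Sigma_1=\Sigma^0$ for even $q$, and $\Sigma_1=(1+x)\Sigma^0\ge2/3$ for odd $q$.

Finally let $\nu=\eta$. Multiplying the form by a non-square preserves $\wt_\infty$ and multiplies $\eta$ by $(-1)^s$. So the terms of $\Sigma_\eta$ with odd $s$ cancel. Hence $\Sigma_\eta(x)$ is real, and $|\Sigma_\eta(x)-1|\le\Sigma^0(|x|)-1\le1/q\le1/3$.
\end{proof}

\subsection{Classes of given support}

Identify $G$ with $Z(I)S/Z(I)$. Let $g\in G$ have support $s\le n/3$. The eigenvalue belonging to the largest eigenspace of a lift of $g$ is unique, so the corresponding scalar lies in $Z(I)$. Thus $g$ has a unique lift $h\in Z(I)S$ with $\rk h=s$. This lift is trivial on a (non-degenerate) direct summand of $V$ of dimension at least $n/3$, so $C_I(h)S=I$.

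Hence the classes of $G$ of support $s$ correspond bijectively to the classes in $\cC_s$ that lie in $Z(I)S$, and $|g^G|=|h^I|$. For semisimple $g$ the order formulae give
\begin{equation}\label{wt}
\wt(g)=\un(C_I(h))/\un(I)=\wt_\infty(h)\,(1+O(q^{-n/3})).
\end{equation}

\begin{lem}\label{count}
{\rm(i)} At most $q^{o(n)}$ classes of $S$ have a given characteristic polynomial.

{\rm(ii)} Let $n_s$ be the sum of $1+\wt(g)$ over the classes of $G$ of support $s$. Then $n_s\ll q^{\theta s}$ for $s\le n/3$, and $n_s\le q^{\theta s+o(n)}$ for all $s$.
\end{lem}

\begin{proof}
Let the polynomial have $k$ distinct irreducible factors. Then $k\le n$, and $k\le|\FF|^{a+1}+n/a$ for every $a\ge1$. Use the first bound for large $q$ and the second for bounded $q$. It follows that $C^{\sqrt{kn}}=q^{o(n)}$ for any constant $C$.

There are at most two possible $I$-classes for the semisimple part. Its centralizer is a product of at most $k$ classical groups, of dimensions $m_i$ with $\sum m_i\le n$. A classical group of dimension $m$ has at most $C^{\sqrt m}$ unipotent classes \cite{Wa}. An $I$-class splits into at most $n$ classes of $S$. As $\sum\sqrt{m_i}\le\sqrt{kn}$, this proves (i).

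For each classical group $H$, the number $\un(H)$ is $q^{-\operatorname{rank}H}$ up to a bounded factor. So for semisimple $g$ with lift $\hat g\in S$ we have $\wt(g)\le\un(C_I(\hat g))/\un(I)\le C^{k+1}=q^{o(n)}$.

The first bound in (ii) follows from \eqref{size} and \eqref{wt}. For the second it remains to count the self-dual polynomials of degree $n$ with a root of multiplicity at least $n-s$. If $n-s<\sqrt n$, the total number $O(q^{\theta n})$ is small enough. Otherwise the root has degree at most $\sqrt n$ over $\FF$, so there are $q^{o(n)}$ choices for it. Divide by the $(n-s)$th power of the smallest self-dual polynomial with this root. The quotient is self-dual of degree at most $s$, which leaves $O(q^{\theta s})$ possibilities.
\end{proof}

\subsection{Characters of small degree}

We need the approximate values of characters of small degree. For linear and unitary groups, and for orthogonal groups with $q$ odd, such formulae are due to Larsen and Tiep \cite[Theorems A and B]{LT2}. We give an argument covering all types and characteristics. It combines their use of dual pairs with a description of the commutant modelled on Howe's oscillator semigroup; see \cite[\S8]{GH} and \cite{Kr}.

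Let $X$ be an $\FF_pI$-module which is a direct sum of $j$ modules, each isomorphic to $V$ or $V^*$. Let $\beta$ be an invariant $\FF_p$-bilinear form on $X$ such that $\beta(x,y)-\beta(y,x)$ is non-degenerate. Write $e(a)=\exp(2\pi ia/p)$. An \emph{oscillator module of length $j$} is a unitary $I$-module $M$ of dimension $|X|^{1/2}$, with unitary operators $D(x)$, $x\in X$, such that
$$D(x)D(y)=e(\beta(x,y))D(x+y),\qquad gD(x)g^{-1}=D(gx)\quad(g\in I).$$
The $D(x)$ then form a basis of $\End(M)$. Tensor products of oscillator modules are oscillator modules.

The characters $\om$ of Section 2 are afforded by oscillator modules \cite{Ge}, with $X=V\oplus V^*$ in the linear case and $X=V$ otherwise. We call them \emph{basic}. For orthogonal groups, and for symplectic groups with $q$ even, the basic characters are the restrictions of $\om$ from $GL_n(q)$ and from $GU_n(q)$. These have length $2$. Put $\tau(g)=|C_V(g)|$.

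\begin{prop}\label{osc}
For each $j$ there is $C$ such that the following holds for $n\ge C$. Let $\xi$ be the character of an oscillator module $M$ of length $j$, and let $\psi\in\Irr(I)$ be a constituent of $\xi$. Then $\psi|_S$ is irreducible, and
\begin{equation}\label{osc1}
|\psi(g)|\le q^C|\FF|^{j(n-\supp g)/2}\qquad(g\in I).
\end{equation}
Moreover, either $\psi$ occurs in an oscillator module of length $j-2$ with character $\xi/\tau$, or there is $c\ge q^{-C}$ such that
\begin{equation}\label{osc2}
|\psi(g)-c\,\xi(g)|\le q^C\xi(1)|\FF|^{(j\rk g-n)/2}\qquad(g\in I).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Call a constituent of $\xi$ \emph{old} if it satisfies the first alternative. Old constituents satisfy \eqref{osc1} by induction. Constants in this proof depend only on $j$.

1) The sums of the $D(x)$ over the $S$-orbits in $X$ form a basis of $\End_S(M)$. By Witt's theorem, the $I$-orbit of $x=(x_1,\dots,x_j)$ is determined by the linear relations among the $x_i$ and by the values on them of the forms (or of the pairing of $V$ with $V^*$). For large $n$ this orbit is also an $S$-orbit. So $\End_S(M)=\End_I(M)$ has dimension $q^{O(1)}$, and $\psi|_S$ is irreducible.

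Consider the functions $1_U(x)e(Q(x))$, where $U$ is a submodule of $X$ and $Q$ is an invariant $\FF_p$-quadratic form on $X$. They are closed under products, include the constant $1$, and separate the orbits. Therefore $\End_I(M)$ is spanned by the non-zero operators
$$\Theta=\sum_{x\in U}e(Q(x))D(x).$$

2) Fix such a $\Theta$, and let $b$ be the polarization of $Q$. Let $\Gamma$ be the set of $(y,z)\in X\oplus X$ such that
$$y-z\in U,\qquad\beta(y,x)-\beta(x,z)=b(x,y-z)\ \text{ for all }x\in U.$$
This is a submodule of order at least $|X|$. Comparing coefficients shows that, for $(y,z)\in\Gamma$, the operator $D(y)\Theta$ is a root of unity times $\Theta D(z)$.

Suppose first that $\Gamma\cap(X\oplus0)=0$. Then every $z\in X$ occurs in a pair $(y,z)\in\Gamma$. So $\Theta^*\Theta$ commutes with all $D(z)$ and is scalar. Thus $\Theta$ is a multiple of an element of the group $\cH$ of unitary operators that commute with $I$ and permute the lines $\CC D(x)$ by conjugation.

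Otherwise there is a simple submodule $Y\le X$ with $D(y)\Theta=c_y\Theta$ for $y\in Y$. The scalars $c_y$ are $I$-invariant. So the image of $\Theta$ lies in the $I$-submodule
$$M'=\{v\in M: D(y)v=c_yv\text{ for all }y\in Y\}.$$
As $M'\ne0$, we have $Y\le Y^\perp$ with respect to $\beta(x,y)-\beta(y,x)$. Choose submodules with $Y^\perp=Y\oplus X'$ and $X=Y^\perp\oplus Y'$, so that $Y'\cong Y^*$. The spaces $D(y')M'$, $y'\in Y'$, are the distinct joint eigenspaces of the $D(y)$, $y\in Y$. Hence $M\cong\CC[Y']\otimes M'$, and $M'$ has character $\xi/\tau$. It is stable under the $D(x)$ with $x\in X'$, so it is an oscillator module of length $j-2$. In this case, therefore, the image of $\Theta$ has only old constituents.

3) Each element of $\cH$ induces an automorphism of the module $X$. If that automorphism is trivial, the element multiplies the $D(x)$ by an $I$-invariant character of $X$. Such a character is trivial, so the element is scalar. Hence the quotient $H$ of $\cH$ by the scalars embeds in $\mathrm{Aut}_I(X)$, and $|H|=q^{O(1)}$.

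Let $M_1$ be the sum of the isotypic components of $M$ that are not old. By 1) and 2), $\cH$ spans $\End_I(M_1)$. So the multiplicity spaces in $M_1$ are irreducible and pairwise non-isomorphic $\cH$-modules. Suppose $\psi$ is not old, and let $\alpha$ be the character of its multiplicity space. Then
\begin{equation}\label{dual}
\frac1{|H|}\sum_{a\in H}\overline{\alpha(a)}\,\tr(ga\,|\,M)=\psi(g)+\psi_0(g),
\end{equation}
where $\psi_0$ is a sum of at most $q^{O(1)}$ old constituents. The terms on the left do not depend on the lift of $a$ to $\cH$.

The number $|\tr(ga\,|\,M)|^2$ is the trace of conjugation by $ga$ on $\End(M)$, so it is at most $|C_X(ga)|$. Since $\End_{\FF_pI}(V)=\FF$, the map $a$ is given by matrices over $\FF$ acting on the multiplicity spaces of $X$. Triangularizing them over $\overline\FF$ gives $|C_X(ga)|\le|\FF|^{j(n-\supp g)}$. With \eqref{dual} this proves \eqref{osc1}.

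If $a\ne1$, then $C_X(ga)\cap C_X(g)$ lies in the proper submodule $C_X(a)$. As $|X:C_X(g)|=|\FF|^{j\rk g}$, we get $|C_X(ga)|\le|X|\,|\FF|^{j\rk g-n}$. Also $\psi_0(1)\le q^{O(1)}\xi(1)/|V|$. So \eqref{osc2} follows from \eqref{dual}, with $c=\alpha(1)/|H|$.
\end{proof}

\begin{cor}\label{small}
For each $L$ there is $C\ge12$ such that the following holds for $n\ge C$. Let $\chi\in\Irr(S)$ be neither trivial nor a Weil character, and let $\chi(1)\le q^{Ln}$. Then there are an extension $\psi$ of $\chi$ to $I$ and an admissible pair $(\nu,x)$ such that, for $h\in I$,
$$|\vp_\psi(h)|\le q^{C-2\theta\supp h},\qquad\text{and}\qquad
|\vp_\psi(h)-\nu(h)x^{\rk h}|\le q^{-n/3}\ \text{ if }\rk h\le n/C.$$
\end{cor}

\begin{proof}
By the degree bounds of Guralnick, Larsen and Tiep (\cite[Theorems 1.2 and 1.3]{GLT1} and \cite[Theorem 1.5 and \S3]{GLT2}), $\chi$ occurs in a product of basic characters, with the number of factors bounded in terms of $L$. Apply Proposition \ref{osc}, dividing by $\tau$ as long as the first alternative holds. We obtain an extension $\psi$ and an oscillator character $\xi$ of bounded length $j$ for which \eqref{osc2} holds.

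The formulae for the basic characters give $\vp_\xi(h)=\nu(h)x^{\rk h}$, where $|x|=|\FF|^{-j/2}=q^{-\theta\ell}$ for an integer $\ell\ge0$. They also show that $(\nu,x)$ is admissible if $\ell\ge2$. If $\ell=0$ then $\xi(1)=1$, and if $\ell=1$ then $\xi$ is one of the characters $\om$. Both cases are excluded by hypothesis. Finally, \eqref{osc2} at $g=1$ gives $\psi(1)\ge c\,\xi(1)/2$ for large $n$. The two estimates now follow from \eqref{osc1} and \eqref{osc2}.
\end{proof}

\subsection{Characters other than Weil characters}

\begin{prop}\label{large}
There are absolute constants $L,c>0$ such that the following holds for large $n$. Let $\chi\in\Irr(G)$ be neither trivial nor a Weil character.

{\rm(i)} If $\chi(1)>q^{Ln}$, then $\rho(\chi)$ and $\sigma(\chi)$ are at least $2/3$ and equal to $1+O(\chi(1)^{-c/n})$.

{\rm(ii)} Otherwise there is a finite non-empty family of admissible pairs $(\nu,x)$ such that $\rho(\chi)$ and $\sigma(\chi)$ differ by $O(q^{-cn})$ from the means of $A(x^{|\nu|})$ and of $\Sigma_\nu(x)$ over this family. In particular, both are at least $2/3-O(q^{-cn})$ and equal to $1+O(1/q)$.
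\end{prop}

\begin{proof}
(i) By \cite[Theorem 5.5]{LT1} there is an absolute $c_0>0$ such that $|\vp_\chi(g)|\le y^{\supp g}$, where $y=\chi(1)^{-c_0/n}$. Lemma \ref{count} gives $n_s\ll q^{2s}$ for all $s$. If $L\ge6/c_0$, then $q^2y\le y^{2/3}$. So the non-identity classes contribute $O(y^{2/3})$ to each sum in \eqref{basic}. We fix $L$ so large that this contribution is at most $1/3$.

(ii) Take $C$, $\psi$ and $(\nu,x)$ from Corollary \ref{small}. By that corollary and Lemma \ref{count}, the classes of support $s>n/C$ contribute at most
$$\sum_{s>n/C}q^{\theta s+o(n)}q^{C-2\theta s}\ll q^{-cn}$$
to \eqref{basic}, for some $c>0$.

Regard $\chi$ as a character of $Z(I)S$. It is the product of $\psi|_{Z(I)S}$ and a linear character of $Z(I)S/S$. Let $\Lambda$ be the set of extensions of that linear character to $I/S$. The mean of $\lam\vp_\psi$ over $\lam\in\Lambda$ equals $\vp_\chi$ on $Z(I)S$ and vanishes elsewhere. So, by the description of classes in \S3.2,
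$$\rho(\chi)=\frac1{|\Lambda|}\sum_{\lam\in\Lambda}\ \sum_{s\le n/C}\ \sum_{h\in\cC_s}\lam(h)\vp_\psi(h)+O(q^{-cn}).$$
By \eqref{size}, replacing $\vp_\psi(h)$ by $\nu(h)x^s$ changes this by $O(q^{-n/4})$. Extending the sum to all $s$ changes it by $O(q^{-\theta n/C})$. Each function $\lam(h)\nu(h)x^{\rk h}$ again comes from an admissible pair, so \eqref{gf1} gives the claim for $\rho$. For $\sigma$ we insert the weights and use \eqref{wt}. The last assertion follows from Lemma \ref{values}.
\end{proof}

\subsection{The Weil characters}

For these characters the series above no longer converge absolutely, and we use \eqref{gf2} and \eqref{gf3} instead.

\begin{prop}\label{weilrho}
Let $\chi$ be a Weil character of $G$. In the symplectic case $\rho(\chi)=A(\ep/q)+O(q^{-n/7})$. In type $A$, with $\chi=\chi_\mu$,
$$\rho(\chi)=\frac1d\sum_{\nu\text{ over }\mu}a(\nu)+O(q^{-n/7}).$$
Here $a(\nu)=A((\ep q)^{-|\nu|})$ for $\nu\ne1$. In the unitary case $a(1)$ is $1$ for even $n$ and $0$ for odd $n$. In the linear case $a(1)=n-1+O(1/q)$.
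\end{prop}

\begin{proof}
1) Call an $I$-class $g^I\subseteq S$ \emph{special} if it splits in $S$ or is fixed by multiplication by a non-trivial element of $Z(S)$. The other $I$-classes in $S$ map $d$-to-one to classes of $G$. A class can split only in type $A$, and only if the sizes of all its Jordan blocks have a common divisor $k\ge2$. So the characteristic polynomial of a special class is $f(t)^k$ or $f(t^k)$, with $k\ge2$ and $f$ self-dual.

Let $m$ be the maximum of $\dim\Ker(g-z)$ over $z\in Z(I)$. Then $|\chi(g)|\le3q^{\theta m}$. If $g^I$ is special, then $f$ has a root in $Z(I)$ of multiplicity at least $m$. By Lemma \ref{count}(i) there are at most $q^{\theta(n/2-m)+o(n)}$ special classes with given $m$. Hence
\begin{equation}\label{special}
[\pi_G,\chi]=\frac1d\sum_{g^I\subseteq S}\chi(g)+O(q^{\theta n/2+o(n)}).
\end{equation}

2) In type $A$ put $c_n(\nu)=\sum_{g^I}\bar\nu(g)\om(g)$. Multiplication by $Z(I)$ permutes the classes of $I$, so orthogonality gives
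$$\sum_{g^I\subseteq S}\om_\mu(g)=\frac1{q-\ep}\sum_{\nu\text{ over }\mu}c_n(\nu).$$
In what follows, $H$ denotes a function which is holomorphic and bounded by an absolute constant on $|u|\le q^{-2/3}$. Its $k$th Taylor coefficient is then $O(q^{2k/3})$.

If $\nu\ne1$, the series \eqref{gf2} is $H(u)/(1-\ep qu)$ with $H(\ep/q)=a(\nu)$. So $c_n(\nu)=q^n(a(\nu)+O(q^{-n/3}))$. If $\nu=1$ and $\ep=-1$, the series is
$$\prod_i\frac{1-u^{2i}}{1-q^2u^{2i}}=\frac{H(u)}{1-q^2u^2},$$
where $H$ is even and $H(1/q)=1$. The same estimate follows.

If $\nu=1$ and $\ep=1$, the series is $A(u)^2=H(u)/(1-qu)^2$, with $H(1/q)=1$ and $H'(1/q)=O(1)$. So $c_n(1)=q^n(n+1+O(1/q))$. In this case we must also subtract twice the number of $I$-classes in $S$. By the proof of Lemma \ref{gf}, that number is the mean over $\nu\in\Irr(I/S)$ of the coefficient of $u^n$ in $A(u^{|\nu|})$, which is $q^n/(q-1)+O(q^{2n/3})$.

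Since $\chi(1)=q^n/(q-\ep)+O(1)$, the result in type $A$ follows from \eqref{special}.

3) In the symplectic case the sum in \eqref{special} equals $\sum_{g^I}\om(g)$. The series \eqref{gf3} is $H(u)/(1-qu)$ with $H(1/q)=A(\ep/q)$. So the sum is $q^{n/2}(A(\ep/q)+O(q^{-n/6}))$, while $d\chi(1)=q^{n/2}\pm1$.
\end{proof}

\section{Exceptional groups and classical groups of bounded rank}

In this section implied constants may depend on $r$, and $q$ is large. We regard $B_2$ as $C_2$ and $D_3$ as $A_3$. The main step is a bound for character values at semisimple elements. In good characteristic, bounds of this kind were obtained from unipotent supports in \cite{BLST,TT}. We need all characteristics, and work with fake degrees.

Let $R$ be a finite real reflection group with $N_R$ reflections, and let $E$ be a non-zero $\CC R$-module. Let $b_R(E)$ be the least degree of a non-zero homogeneous $R$-equivariant polynomial map from the reflection space to $E$. Put $\partial_R(E)=N_R-b_R(E)\ge0$. This number is the maximum of its values on the irreducible constituents of $E$. It is additive for outer tensor products, and is unchanged if a trivial summand is added to the reflection space.

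\begin{lem}\label{fake}
{\rm(i)} If $R\le R'$ are reflection groups and $E$ is an $R'$-module, then $\partial_R(E)\le\partial_{R'}(E)$.

{\rm(ii)} Let $W$ be an irreducible Weyl group of rank $r$, let $R$ be a parabolic subgroup of rank $r-z$ with $z\ge1$, and let $E$ be a $W$-module. Then
$$\partial_R(E)\le\max\{\partial_W(E)-z-1,\ r-z\}.$$
\end{lem}

\begin{proof}
(i) Let $\cP$ be the ring of polynomial functions. Then $\cP^R$ is free over $\cP^{R'}$, with a homogeneous basis $h_i$ of degrees at most $D=N_{R'}-N_R$. Let $h_i^\vee$ be the dual basis of the fraction field with respect to the trace $\mathrm{Tr}=\sum_{w\in R'/R}w$. If $f\neq0$ is $R$-equivariant of degree $b_R(E)$, then
\begin{equation}\label{expand}
f=\sum_ih_i^\vee\,\mathrm{Tr}(h_if).
\end{equation}
So one of the $R'$-equivariant maps $\mathrm{Tr}(h_if)$ is non-zero, and $b_{R'}(E)\le b_R(E)+D$.

(ii) We may assume that $E$ is irreducible, $R$ is standard and $\partial_R(E)>0$. First let $z=1$. We claim that
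\begin{equation}\label{step}
\partial_W(E)\ge\partial_R(E)+1,\quad\text{with equality only if }\partial_W(E)\le r.
\end{equation}
Let $\varpi$ be the fundamental weight fixed by $R$, and let $\Delta$ be the product of the positive roots not orthogonal to $\varpi$. The pairing $\mathrm{Tr}(hh'/\Delta)$ on $\cP^R$ is perfect over $\cP^W$ \cite{De}. So the $\Delta h_i^\vee$ form a homogeneous basis of $\cP^R$, of degrees $D-\deg h_i$. A term of \eqref{expand} can be non-zero only if $D-\deg h_i\le\partial_W(E)-\partial_R(E)$. Suppose this difference is at most $1$. Then
$$\Delta f=f_0+\varpi f_1$$
with $f_0,f_1$ equivariant under $W$. By equivariance, $f_0+\mu f_1$ vanishes on the hyperplane $\alpha=0$ whenever $\alpha$ is a root and $\mu\in W\varpi$ is moved by $s_\alpha$.

If $f_1=0$, then $\Delta f$ vanishes on all $N_W$ reflecting hyperplanes. This gives $b_R(E)\ge N_R$, a contradiction. So $f_1\ne0$. Hence the difference is exactly $1$, and $\deg f_1=b_W(E)$.

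Two distinct elements of $W\varpi$ agree on the hyperplane $\alpha=0$ only if $s_\alpha$ interchanges them. So $f_1$ vanishes on this hyperplane unless $s_\alpha$ acts on $W\varpi$ as a transposition. Let $\Psi$ be the set of roots for which it does. Then $0<\partial_W(E)\le|\Psi|/2$.

The reflections in $\Psi$ generate a normal subgroup of $W$, which is the product of the symmetric groups on its orbits in $W\varpi$. Thus $\Psi$ is a $W$-stable subsystem of type $A_{m-1}^k$, where $km=|W:R|$. The subsystems $A_3$ in $B_3$ or $C_3$, and $A_2$ in $G_2$, are excluded, since there is no parabolic subgroup of index $4$, respectively $3$. Two cases remain. In the first, $\Psi=A_1^r$, and then $\partial_W(E)\le r$. In the second, $W=\SSS_{r+1}$ and $R=\SSS_r$. If $E\otimes\sgn$ is labelled by the partition $\lam$, then $\partial_W(E)=\sum_{i<k}\lam_i\lam_k$. Removing a box from row $i$ lowers this by $r+1-\lam_i$. So $\lam=(r,1)$ and $\partial_W(E)=r$. This proves \eqref{step}.

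For general $z$, choose a constituent $E_0$ of $E|_R$ with $\partial_R(E_0)=\partial_R(E)$. On some component of the diagram of $R$, the tensor factor of $E_0$ has $\partial>0$. Add a node adjacent to this component, and choose a constituent of $E$ for the larger parabolic subgroup which lies over $E_0$. By \eqref{step} for the new component, $\partial$ increases by at least $1$. After $z-1$ such steps we reach a maximal parabolic subgroup $R_1$ with $\partial_{R_1}(E)\ge\partial_R(E)+z-1$. By \eqref{step}, $\partial_{R_1}(E)\le\max\{\partial_W(E)-2,\,r-1\}$, and (ii) follows.
\end{proof}

\begin{prop}\label{ss}
Let $t\in\GC^F$ be semisimple with $z=\dim Z(C_\GC(t))\ge1$. Then every $\chi\in\Irr(\GC^F)$ satisfies
$$|\chi(t)|\ll q^{-z-1}\chi(1)+q^{r-z}.$$
\end{prop}

\begin{proof}
Take a regular embedding $\GC\le\tilde\GC$ and a character $\tilde\chi\in\Irr(\tilde\GC^F)$ over $\chi$. The class of $t$ is stable under $\tilde\GC^F$, so $\tilde\chi(t)=k\chi(t)$ and $\tilde\chi(1)=k\chi(1)$ for a bounded integer $k$. Thus we may replace $\GC$ by a group with connected centre and the same Weyl group. Let $\MC=C_\GC^\circ(t)$, let $\TC\le\MC$ be an $F$-stable maximal torus with character lattice $X$, and let $W_M\le W$ be the Weyl group of $\MC$. It has rank $r-z$.

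1) The characters of $T_w$ are the restrictions $\vartheta_{w,\lam}$ of $(wF-1)\lam$, where $\lam$ runs over the $wF$-fixed elements of $(X\otimes\mathbb Q)/X$. Let $R_{w,\lam}$ be the corresponding Deligne--Lusztig character. By \cite[7.5 and 7.6]{DL},
\begin{equation}\label{dl}
\chi(t)=\pm\frac{|\MC^F|_{p'}}{|W_M|}\sum_\lam\ \sum_{\substack{w\in W_M\\ wF\lam=\lam}}\frac{\sgn(w)}{|T_w|}\,[\chi,R_{w,\lam}]\,\vartheta_{w,\lam}(t).
\end{equation}
Only one $W$-orbit of elements $\lam$ contributes. Fix such a $\lam$, and $w_0\in W_M$ with $w_0F\lam=\lam$. The stabilizer $W_\lam$ is the Weyl group of the system of roots $\alpha$ with $\langle\lam,\alpha^\vee\rangle\in\mathbb Z$ \cite[5.13]{DL}.

We use two facts from Lusztig's classification; see \cite[4.23, 4.26 and 5.11]{Lu} or \cite[Chapters 2 and 4]{GM}. First, the function $v\mapsto[\chi,R_{vw_0,\lam}]$ on $W_\lam$ is a linear combination, with bounded coefficients, of functions $v\mapsto\tr(v\phi_E\,|\,E)$. Here $E$ runs over irreducible $W_\lam$-modules in a single family, and $\phi_E$ has finite order. Secondly, for such $E$ and $E'=E\otimes\sgn$, we have $\chi(1)\gg q^{N_W-a(E')}$, where Lusztig's $a$-invariant satisfies $a(E')\le b_{W_\lam}(E')$. So, with $Y=\Ind_{W_\lam}^WE'$, Frobenius reciprocity gives
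\begin{equation}\label{deg}
\chi(1)\gg q^{\partial_W(Y)}.
\end{equation}

2) Let $R$ be generated by the reflections in $W_M\cap W_\lam$. Lift $\lam$ to $X\otimes\mathbb Q$. For $v\in R$, the element $(v-1)w_0F\lam$ is an integral combination of roots of $\MC$, and these are trivial on $t$. So $\vartheta_{w,\lam}(t)$ is constant on the coset $Rw_0$.

Write $F=q\phi$ on $X\otimes\mathbb R$. Then
$$|T_w|^{-1}=q^{-\dim\TC}\sum_{k\ge0}q^{-k}\tr(w\phi\,|\,\cP_k),$$
where $\cP_k$ is the space of homogeneous polynomials of degree $k$. The operator $\sum_{v\in R}v$ vanishes on $E'\otimes\cP_k$ for $k<b_R(E')$. Also $|\MC^F|_{p'}\ll q^{N_{W_M}+\dim\TC}$. So the contribution of $\lam$, $Rw_0$ and $E$ to \eqref{dl} is $O(q^m)$, where $m=N_{W_M}-b_R(E')$.

3) Let $W_L$ be the pointwise stabilizer in $W$ of the fixed space of $W_M$. It is a parabolic subgroup of rank $r-z$. Likewise $R'=W_L\cap W_\lam$ is parabolic in $W_\lam$, and hence is a reflection group. A reflection in $R'\setminus R$ lies in $W_L\setminus W_M$, so $N_{R'}-N_R\le N_{W_L}-N_{W_M}$. By Lemma \ref{fake}(i) and Mackey's formula,
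$$m\le N_{W_L}-b_{R'}(E')\le\partial_{W_L}(Y).$$
Lemma \ref{fake}(ii) and \eqref{deg} now give $q^m\ll q^{-z-1}\chi(1)+q^{r-z}$. The number of contributions is bounded, so the result follows.
\end{proof}

\begin{prop}\label{bounded}
For every non-trivial $\chi\in\Irr(G)$, both $\rho(\chi)$ and $\sigma(\chi)$ equal $\mm(\chi)+O(q^{-1/2})$.
\end{prop}

\begin{proof}
1) Let $Z=Z(\GC^F)$, and let $T$ be a maximal torus of $\GC^F$. There are $O(q^z)$ elements $t\in T$ with $\dim Z(C_\GC(t))=z$. For $z\ge1$ we apply Proposition \ref{ss}. For $z=0$ we apply Gluck's theorem \cite{Gl}: in a quasisimple group of Lie type, the ratios $\vp_\chi(g)$ of a non-trivial character at non-central elements are $O(q^{-1/2})$. This gives
\begin{equation}\label{torsum}
\sum_{t\in T\setminus Z}|\vp_\chi(t)|\ll q^{-1/2}+q^r/\chi(1).
\end{equation}
By \cite{LS,TZ} we always have $\chi(1)\gg q^r$. Moreover $\chi(1)\gg q^{r+1}$, unless $r=1$ or $\chi$ is one of the Weil characters of Lemma \ref{weilst}. In particular,
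\begin{equation}\label{fix}
\dim\chi^{T'}\ll\chi(1)/|T'|\quad\text{for every subgroup }T'\le T.
\end{equation}

Both $|T/Z|$ and $|G|/\St(1)^2$ equal $(1+O(1/q))\,q^r/|Z|$. If $\chi(1)\gg q^{r+1}$, then \eqref{tori} and \eqref{torsum} give $\sigma(\chi)=1+O(q^{-1/2})$. Weil characters are covered by Lemma \ref{weilst}. For $G=PSL_2(q)$, the character table gives $\sigma(\chi)=1+O(1/q)$ for all $\chi\ne1_G$. This proves the claim for $\sigma$.

2) We evaluate $\rho(\chi)$ from the fixed spaces in \eqref{basic}. Call $t\in T$ \emph{generic} if no non-trivial element of the Weyl group fixes $tZ(\GC)$. All but $O(q^{r-1})$ elements of $T$ are generic, and for these $C_G(tZ)=T/Z$. The number of classes of $G$ arising in this way from $T=\TC^F$ is $(1+O(1/q))\,|T/Z|/|N_\GC(\TC)^F:T|$. By \eqref{tori}, these classes contribute $(1+O(1/q))\sigma(\chi)$ to $\rho(\chi)$. By \eqref{fix}, the other $O(q^{r-1})$ regular semisimple classes contribute $O(1/q)$.

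3) It remains to consider elements $g\in\GC^F$ with Jordan decomposition $tu$, where $\MC=C_\GC(t)$ has centre of dimension $z<r$. They form $O(q^z)$ classes. So it suffices to show that the centralizer of $g$ has fixed space of dimension $O(q^{-z-1/2}\chi(1))$.

This centralizer contains $T_0=Z^\circ(\MC)^F$ and $Z(P)$, where $P$ is a Sylow $p$-subgroup of $\MC^F$ containing $u$. The group $M_0=O^{p'}(\MC^F)$ is a central product of quasisimple groups of Lie type, and $Z(P)$ meets each factor in a subgroup of order at least $q$. By \eqref{fix}, the $M_0$-module $\chi^{T_0}$ has dimension $O(q^{-z}\chi(1))$.

In each non-trivial irreducible summand of this module, the fixed space of $Z(P)$ has relative dimension $O(q^{-1/2})$. This follows from Gluck's theorem, applied to a factor that acts non-trivially. The sum of the trivial summands is fixed by $T_0M_0$, which has bounded index in $\MC^F$. By \eqref{fix} its dimension is $O(q^{-r}\chi(1))$. Thus $\rho(\chi)=\sigma(\chi)+O(q^{-1/2})$.
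\end{proof}

\section{Alternating groups}

The first case of the next proof follows the method of \cite{R2}.

\begin{prop}\label{alt}
We have $\rho(\chi)\ge1-o(1)$ as $n\to\infty$, uniformly for $\chi\in\Irr(\AAA_n)$.
\end{prop}

\begin{proof}
Let $\chi$ lie under $\chi^\lam\in\Irr(\SSS_n)$, where $\lam_1\ge\lam_1'$. Write $\vp_\lam$ for $\vp_{\chi^\lam}$, and $\lam_1=(1-\beta)n$. By Roichman's bound \cite{R1} there is an absolute $b>0$ such that $|\vp_\lam(h)|\le e^{-b\beta s}$ whenever $h$ moves $s$ points. Let $p(s)$ denote the partition function. It suffices to treat sequences of characters along which $\beta$ converges.

1) Suppose $\beta$ has a positive limit. Since $\rho(\chi)$ is invariant under conjugation by $\SSS_n$, it is the sum of $\vp_\lam$ over the classes of $\AAA_n$. By \cite{VK}, after passing to a subsequence, $\vp_\lam(h)$ tends to $\prod_{k\ge2}t_k^{m_k}$ for each fixed $h$ with $m_k$ cycles of length $k$. Here the $t_k$ are real, and $t_k\ge0$ for odd $k$. Roichman's bound gives $|t_k|<1$ and allows dominated convergence. Hence $\rho(\chi)\to(P_++P_-)/2$, where
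$$P_\pm=\prod_{k\ge2}\bigl(1-(\pm1)^{k-1}t_k\bigr)^{-1}>0.$$
As $P_+P_-\ge1$, the limit is at least $1$.

2) Suppose $\beta\to0$. We show that $\rho(\chi)\to\infty$. For $\lam=(n)$ and $\lam=(n-1,1)$ this is clear from \eqref{basic}, as a permutation with two different cycle lengths has an intransitive centralizer. So let $\lam_1\le n-2$, and put
$$m=\lfloor\tfrac15\min(\beta^{-1},n^{1/4})\rfloor,\qquad\mu=(\lam_1-m,\lam_2,\lam_3,\dots).$$
By the hook formula, removing a box from the first row of $\lam$ multiplies the degree by at least $(\lam_1-\lam_2)/n$. Iterating, we get $\chi^\mu(1)/\chi^\lam(1)\ge1-2\beta nm/(n-m)\ge1/2$.

The restriction of $\chi^\lam$ to $\SSS_m\times\SSS_{n-m}$ contains $1\otimes\chi^\mu$. Let $g\in\SSS_{n-m}$ have all cycles longer than some $K\ge m$. At least $p(m-2)/2$ classes of elements $g_0\in\SSS_m$ have the parity of $g$, and the centralizer of $g_0g$ lies in $\SSS_m\times C(g)$. So \eqref{basic} gives
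$$\rho(\chi)\ge\tfrac14\,p(m-2)\,J,\qquad J=\sum_g\dim(\chi^\mu)^{C(g)}/\chi^\mu(1),$$
where the sum is over the classes of such $g$. Since $m\to\infty$, it suffices to prove that $J\gg m^{-20}$ for a suitable $K$.

If $\beta<n^{-1/4}$, take $K=m$ and let $g$ be an $(n-m)$-cycle. Swanson \cite{Sw} showed that a $k$-cycle has a non-zero fixed vector in every irreducible $\SSS_k$-module, except possibly those labelled $(k-1,1)$, $(2,1^{k-2})$ and $(1^k)$. He also showed that the fixed space has relative dimension at least $1/k-1/k^2$ if the degree is at least $k^5$. Hence $J\ge n^{-5}\gg m^{-20}$.

If $\beta\ge n^{-1/4}$, take $K=\lfloor\beta^{-3}\rfloor$. Then $(n-m)!\,J$ is the sum of $\vp_\mu(h)$ over all commuting pairs $(g,h)$ with $g$ as above. Let $P_k$ be the proportion of elements of $\SSS_k$ with all cycles longer than $K$. For $k>K$ we have $kP_k=1+\sum_{K<i<k-K}P_i$, so $P_k\ge1/(2K+1)$ by induction. This bounds the contribution of $h=1$ from below. Any other $h$ moves a union of cycles of $g$, and hence more than $K$ points. Roichman's bound for $\mu$, together with $p(s)\le e^{3\sqrt s}$, gives
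$$J\ge\frac1{2K+1}-\sum_{s>K}p(s)e^{-b\beta s}\gg\beta^3\gg m^{-3}.\qedhere$$
\end{proof}

\section{Proofs of the main theorems}

The trivial character has $\rho(1_G)\ge1$ and $\sigma(1_G)=|G|/\St(1)^2>1$, so we assume $\chi\ne1_G$.

\begin{proof}[Proof of Theorem \ref{main1}]
We show that $\liminf\rho(\chi)\ge\kappa_1$ along any sequence of non-exceptional characters with $|G|\to\infty$. By the classification of finite simple groups, we may assume that the groups are all alternating, or all of Lie type and bounded rank, or all classical with $n\to\infty$. Propositions \ref{alt}, \ref{bounded} and \ref{large} give $\liminf\rho(\chi)\ge2/3$, except for Weil characters with $n\to\infty$.

For these we use Proposition \ref{weilrho} and Lemma \ref{values}. The lower limit is at least $2/3$ in the symplectic case and at least $1$ in the linear case. In the unitary case each $a(\nu)$ is at least $\frac32\kappa_1$, except that $a(1)=0$ for odd $n$. If this zero term occurs, then $\chi=\chi_1$ and $d$ is odd. As $\chi$ is not exceptional, $d\ge3$, and so $\rho(\chi)\ge\frac23\cdot\frac32\kappa_1-o(1)$.

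For $q=2$, $n\equiv3\pmod6$ and $\chi=\chi_1$, the three terms are $0$, $\frac32\kappa_1$ and $\frac32\kappa_1$. Hence $\rho(\chi)\to\kappa_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Weil characters are covered by Lemma \ref{weilst}. For the other characters, Proposition \ref{large} gives $\sigma(\chi)>0.6$ once the rank exceeds some absolute $r_0$. Proposition \ref{bounded} gives the same bound for $r\le r_0$ and $q$ large. This leaves finitely many groups. For odd $n$, the Weil character of $PSL_n(3)=SL_n(3)$ of degree $(3^n-1)/2$ has $\sigma(\chi)=\prod_{i=1}^{n-1}(1-3^{-i})$ by \eqref{weilsigma}, and this tends to $\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $\mm(\chi)=0$, both multiplicities vanish by \cite{HSTZ}. So let $\mm(\chi)\ge2/3$. Choose an absolute $r_0$ such that the results of Section 3 apply for $r>r_0$.

Let $r>r_0$. If $\chi(1)>q^{Ln}$, the claim is Proposition \ref{large}(i), as $n\le3r$. Otherwise, Proposition \ref{large}(ii), Proposition \ref{weilrho} and Lemmas \ref{values} and \ref{weilst} show that $\rho(\chi)$ and $\sigma(\chi)$ equal $\mm(\chi)(1+O(1/q))$. Here $1/q\le\chi(1)^{-1/(3Lr)}$.

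Let $r\le r_0$. Then $\chi(1)=q^{O(1)}$, so the claim for large $q$ follows from Proposition \ref{bounded}, with $\delta$ small enough. The finitely many remaining groups are absorbed by enlarging $C$.
\end{proof}

\end{document}
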